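\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{natbib}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{How Much Truth Can Misinformation Create?\\ Verification in Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
People who verify a false message learn the truth, so suppressing misinformation can leave society less informed. We determine the limits of this effect over all networks, with no mean-field approximation. Call an agent credulous if she is biased towards the false message and does not verify. If each agent is credulous with probability at most $q\le 1/2$, then at most a fraction $q/(1-q)$ of the prevalence of the truth is due to misinformation, and this bound is sharp. If $q>1/2$, the prevalence of the truth can approximate any continuous function of the verification rate. A policy that lowers $q$ to $q'$ can destroy almost all of the truth on some network if and only if $q+q'>1$; otherwise it never destroys more than a fraction $2q'$. For the mean-field $SIS$ model on arbitrary networks, we also find exactly which increases in verification can never backfire.
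\end{abstract}

\clearpage

\section{Introduction}

False stories do more than mislead. They also draw attention to a question, and some of those who look into the question find the right answer. \citet{MT} show that this matters for policy. In their model, teaching more people to verify what they hear can \emph{lower} the number who know the truth, because it chokes off the misinformation that was alerting them. A planner who could eliminate a false story may then prefer not to.

Their result concerns a mean-field model with one or two groups of agents. Actual communication networks have hubs, bottlenecks, echo chambers and bursts of activity, and a planner seldom observes them. It is therefore unclear how seriously she should take the warning. The structure of the network might magnify the effect without limit, in which case no verification policy could be recommended without detailed data.

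In this paper, we ask how much truth misinformation can create, and how badly verification can backfire, when the network is unrestricted. We keep the behavioral assumptions of \citet{MT}, let the network be any sequence of meetings, and study the exact random process. The answers depend on one number: the probability $q$ that an agent is \emph{credulous}, meaning that she is biased towards the false message and does not verify.

We find a sharp divide at $q=1/2$. When credulous agents are a minority, misinformation accounts for at most a fraction $q/(1-q)$ of the prevalence of the truth. This holds on every network, at every date and for every agent. For example, if four agents in five verify, then removing a false story altogether costs at most a quarter of the truth, however biases are arranged. The bound cannot be improved. When credulous agents are a majority, nearly everyone may know the truth only because of misinformation, and the response of the truth to verification can have any shape.

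We then characterize the policies that can be catastrophic. Suppose that a policy lowers the credulous share from $q$ to $q'$. If $q+q'>1$, there is a network on which the prevalence of the truth falls from nearly one to nearly zero. If $q+q'\le1$, the relative loss is at most $2q'$ on every network. Thus a planner who can bring the non-credulous share up to the initial credulous share has a guarantee that requires no network data, and a planner who cannot has none.

We extend the analysis to targeted policies and to misinformation that is more contagious than the truth. We also solve the worst-case problem exactly in the mean-field model with arbitrarily many groups. There, once the verification rate $\alpha$ exceeds $2-\sqrt2\approx0.59$, an increase to $\beta$ is safe on all networks if and only if $1-\beta\le(1-\alpha)^2$.

The closest paper is \citet{MT}, to whom the model of behavior and the idea that misinformation creates truth are due. Their phase diagram already shows that the truth can die out when $q+q'>1$. To our knowledge, the converse and all of our bounds are new. In \citet{MPT}, unwelcome messages are not ignored and verification always helps. These papers belong to a mean-field tradition that includes \citet{JR}, \citet{LP} and \citet{GR}. \citet{Tambuscio} study fact-checking in segregated networks, and \citet{Eletreby} study mutating contagions on random graphs. \citet{BDK} and \citet{AOS} analyze the strategic decision to share a message, from which we abstract.

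Our main tool is a percolation inequality, Lemma \ref{lem-main}. It bounds the probability that there is a path which carries first the false and then the true message. Paths with a prescribed pattern are the subject of the percolation of words \citep{BK}, and paths that respect the timing of meetings are studied by \citet{KKK}. A boundary case of our inequality is the comparison principle of \citet{Kuulasmaa} for a single epidemic, and we borrow his device of comparing an agent's chances of reaching each set of contacts; see also \citet{MeesterTrapman}. The new element is the control of paths on which the message changes, at a cost that does not grow with the size of the network.

Section \ref{model} describes the model. Section \ref{main} bounds the truth created by misinformation, and Section \ref{planner} turns to policy. Section \ref{extensions} contains the extensions and Section \ref{conclusions} some closing remarks. Proofs are collected in the Appendix.

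\section{The Model}\label{model}

We first describe agents and meetings, then the quantities of interest, and finally the scope of our assumptions.

\bigskip
\noindent\textbf{Information.} There are two messages. Message $0$ is the truth and message $1$ is misinformation.

\bigskip
\noindent\textbf{Agents \& Verification.} There are finitely many agents, all initially uninformed. Agent $i$ is biased towards message $0$ with probability $x_i$, and towards message $1$ otherwise. She is a verifier with probability $\alpha_i$. All these draws are independent. Unless stated otherwise, the verification rate is uniform, $\alpha_i=\alpha$.

A verifier who hears either message comes to believe $0$. A non-verifier believes the message that matches her bias when she hears it, and ignores the other. Beliefs, once formed, are kept. An agent is \emph{credulous} if she is biased towards $1$ and does not verify, which has probability
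\[
q_i=(1-x_i)(1-\alpha_i).
\]
A credulous agent can only ever believe $1$, and any other agent can only ever believe $0$.

\bigskip
\noindent\textbf{Network of Diffusion.} A network is a finite list of meetings in chronological order. Each meeting has a speaker and a different listener; a two-way conversation counts as two meetings. An agent who speaks transmits the message she believes, if any. Information enters through an outside \emph{source}, which may speak at any number of meetings. The source always transmits the truth, and at some or all of its meetings it transmits misinformation as well.

An \emph{economy} is a set of agents together with the numbers $x_i$ and a network. For $x\in[0,1)$, let $\cE_x$ be the class of economies in which $x_i\ge x$ for all $i$. In this class,
\[
q_i\le q(\alpha):=(1-x)(1-\alpha).
\]
The class $\cE_0$ contains every economy. Since $x_i\in\{0,1\}$ is allowed, it includes every fixed assignment of biases to positions, and hence any pattern of homophily.

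\bigskip
\noindent\textbf{Information Prevalence.} We write $\rho_0$ and $\rho_1$ for the expected shares of agents who believe $0$ and $1$ after the last meeting. We write $\rho^c$ for the value of $\rho_0$ in the \emph{clean} economy, which is the same except that the source never transmits misinformation. The difference $\rho_0-\rho^c$ is the \emph{truth created by misinformation}.

\bigskip
\noindent\textbf{Social Planner.} The planner wants $\rho_0$ to be large. Without intervention the verification rate is $\alpha_0\in(0,1)$, and her budget allows her to raise it to any level up to $A\in(\alpha_0,1]$. She knows that the economy is in $\cE_x$, but she need not know the network.

\bigskip
\noindent\textbf{Discussion of the Main Assumptions.} Our upper bounds are proved for each agent separately, and they are linear in probabilities. They therefore hold for any weighting of agents and dates, and for any random network that is independent of the agents' draws. Independent cascades and Poisson meetings on a fixed graph are examples.

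Another example is the exact $SIS$ process with births and deaths. Take any finite graph with Poisson meetings along its links. Let the occupant of each node die at rate $\delta$ and be replaced by an uninformed newborn, who has the bias of that node and is a verifier with probability $\alpha$. Treating each life as an agent puts this process, up to any date, in $\cE_0$.

It matters that each newborn makes a new draw. \citet{MT} replace agents by identical copies, and the mean-field equations are the same under both conventions. For the exact process with arbitrary meetings, no bound is possible if the same draws are reused. To see this, let $n$ agents biased towards $1$ pass messages along a line from the source to a verifier. Repeat this in each of the $n!$ orders, and let the $n$ agents forget between rounds. In some round all the credulous agents come first, so the verifier surely learns the truth. In the clean economy she learns it with probability $\alpha^n$. Section \ref{meanfield} treats the mean-field model, where the distinction disappears.

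Finally, we let the source offer the truth whenever it offers misinformation. Otherwise all truth could be due to misinformation simply because only the false message was seeded. Our policy guarantee for $\cE_0$ does not need this assumption, as we show after the proof of Proposition \ref{prop-policy}.

\section{Diffusion of Truth and Misinformation}\label{main}

Misinformation helps the truth by passing through credulous agents, who would block the true message. Our first result limits this help.

\begin{prop}\label{prop-bound}
Suppose that $q_i\le q\le 1/2$ for all $i$, and let $r=q/(1-q)$. Verification rates may differ across agents. Then, on every network,
\begin{equation}\label{eq-main}
0\;\le\;\rho_0-\rho^c\;\le\; r\rho_0-\rho_1 .
\end{equation}
In particular, at most a fraction $r$ of the truth is created by misinformation.
\end{prop}

For intuition, consider a line of $n$ agents who are all biased towards $1$, so that $q=1-\alpha$. In the clean economy, the last agent learns the truth with probability $(1-q)^n$. With misinformation, she also learns it if the first $j<n$ agents are credulous and the others verify. Her total probability is
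\[
(1-q)^n\,(1+r+\dots+r^{n-1}).
\]
The message can be corrected at many places, but each step of delay multiplies the probability by $r$. In a general network there are many overlapping paths, and they may visit the same agents in different orders. Proposition \ref{prop-bound} says that none of this raises the multiplier above $1/(1-r)$.

The right-hand side of \eqref{eq-main} involves only the credulous share and the two current prevalences. These three numbers thus bound a counterfactual that depends on the whole network.

On a long line, hardly anyone is informed. One might hope that the effect is weaker when the truth is widely known, as it is in \citet{MT}. This is not so.

\begin{prop}\label{prop-sharp}
Fix $x\in[0,1)$ and $\alpha\in(0,1)$, and let $q=q(\alpha)$. For every $\varepsilon>0$ there is an economy in $\cE_x$ in which
\[
\rho_0\ge1-\varepsilon\qquad\text{and}\qquad \rho^c\le 1-\min\Big\{1,\frac{q}{1-q}\Big\}+\varepsilon .
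\]
\end{prop}

The proof arranges agents in a binary tree and times their meetings so that some message gets through, whoever turns out to be credulous. Without misinformation, the truth gets through only if a whole branch of the tree is non-credulous. Together, the two propositions identify the largest possible contribution of misinformation.

\begin{corollary}\label{cor-share}
Over the economies in $\cE_x$ with $\rho_0>0$, the supremum of $(\rho_0-\rho^c)/\rho_0$ equals $q/(1-q)$ if $q=q(\alpha)<1/2$, and equals $1$ otherwise.
\end{corollary}

\section{Optimal Verification}\label{planner}

Raising verification weakens misinformation, but it also adds agents who pass on the truth. To measure the worst net effect, define for $0<\alpha<\beta\le1$
\[
L_x(\alpha,\beta)=\sup\Big\{1-\frac{\rho_0(\beta)}{\rho_0(\alpha)}\Big\},
\]
where the supremum is over the economies in $\cE_x$ with $\rho_0(\alpha)>0$.

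\begin{prop}\label{prop-policy}
Let $q=q(\alpha)$ and $q'=q(\beta)$.
\begin{enumerate}[i.]
\item If $q+q'>1$, then $L_x(\alpha,\beta)=1$. In fact, for every $\varepsilon>0$ there is an economy in $\cE_x$ with $\rho_0(\alpha)\ge1-\varepsilon$ and $\rho_0(\beta)\le\varepsilon$.
\item If $q+q'\le1$, then
\begin{equation}\label{eq-loss}
\frac{q'}{1-q'}\;\le\;L_x(\alpha,\beta)\;\le\;\frac{q'}{\max\{q,1-q\}}\;\le\;2q'\;<\;1 .
\end{equation}
\end{enumerate}
\end{prop}

The condition $q+q'\le1$ says that the non-credulous after the policy are at least as numerous as the credulous before it. They can then take over the task of carrying information through the network. When the condition fails, a part of the network that used to transmit misinformation may transmit nothing.

The first two bounds in \eqref{eq-loss} coincide when $q+q'=1$, and in the limit $q'\to q$. In between they differ by a factor of at most two, and we do not know the exact value. The threshold itself is exact, and the worst-case loss jumps at it. For example, let $x=0$ and $\beta=0.9$. If $\alpha\ge0.1$, the policy preserves at least $80\%$ of the truth on every network. If $\alpha=0.09$, it can destroy almost all of it.

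Applying the proposition to every feasible rate gives the following answer to the planner's problem.

\begin{corollary}\label{cor-planner}
If $q(\alpha_0)+q(A)\le1$, then in every economy in $\cE_x$,
\[
\rho_0(A)\ \ge\ \big(1-2q(A)\big)\max_{\alpha\in[\alpha_0,A]}\rho_0(\alpha).
\]
Otherwise, spending the whole budget guarantees no positive fraction of the optimum. For $x=0$, the condition is $\alpha_0+A\ge1$ and the guaranteed fraction is $2A-1$.
\end{corollary}

When credulous agents are a majority, one might still expect some regularity. In \citet{MT}, for instance, low and high budgets are spent in full, and only intermediate ones may not be. On general networks there is no such simple pattern.

\begin{prop}\label{prop-anything}
Let $J\subset(0,1)$ be a compact interval on which $q(\alpha)>1/2$. For every continuous function $h:J\to[0,1]$ and every $\varepsilon>0$, there is an economy in $\cE_x$ such that $|\rho_0(\alpha)-h(\alpha)|\le\varepsilon$ for all $\alpha\in J$.
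\end{prop}

In this range, the prevalence of the truth can swing between nearly zero and nearly one any number of times. The best rate in $J$ can lie anywhere, and missing it slightly can forfeit almost everything. Knowledge of the network is then indispensable.

\section{Discussion}\label{extensions}

\subsection{Mean-Field Networks}\label{meanfield}

We now return to the steady-state framework of \citet{MT}, with an arbitrary network of groups in the manner of \citet{LY}. A share $x_i\in[0,1]$ of group $i$ is biased towards $0$. Its members hear from group $j$ at rate $w_{ij}\ge0$, measured relative to the death rate. Let $t_i$ and $f_i$ be the shares of group $i$ who believe $0$ and $1$, and let $\phi(z)=z/(1+z)$. A steady state is a nonnegative solution of
\begin{equation}\label{eq-mf}
t_i=\alpha\,\phi(a_i+b_i)+x_i(1-\alpha)\,\phi(a_i),\qquad f_i=q_i\,\phi(b_i),
\end{equation}
where $a_i=\sum_jw_{ij}t_j$ and $b_i=\sum_jw_{ij}f_j$. One group gives the benchmark model of \citet{MT}, two groups allow for homophily, and grouping agents by degree allows for any degree distribution with finite support.

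We select the largest steady state, which in the benchmark model is the stable one. The prevalences $\rho_0$ and $\rho_1$ are the population averages of $t_i$ and $f_i$. The prevalence $\rho^c$ refers to the largest steady state with $f=0$. Set $c_0=1$ and
\[
c_n=\alpha(1-\alpha)^n+\sum_{j=0}^{n-1}\alpha^{n-j}(1-\alpha)^j\qquad(n\ge1).
\]

\begin{prop}\label{prop-mf}
In the mean-field model the following hold.
\begin{enumerate}[i.]
\item If $q_i\le q\le1/2$ for all groups, then \eqref{eq-main} holds with $r=q/(1-q)$.
\item Let $0<\alpha<\beta\le1$. The least constant $K$ such that $\rho_0(\alpha)\le K\rho_0(\beta)$ for all networks, biases and group sizes is
\[
K=\sup_{n\ge0}\,c_n/\beta^n .
\]
If this supremum is infinite, there is no such constant.
\item Raising verification from $\alpha$ to $\beta$ never lowers the prevalence of the truth if and only if $\beta\ge g(\alpha):=\sup_{n\ge1}c_n^{1/n}$. Moreover,
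\[
g(\alpha)=1-\alpha\ \text{ if }\alpha\le1-1/\sqrt2,\qquad g(\alpha)=1-(1-\alpha)^2\ \text{ if }\alpha\ge2-\sqrt2 .
\]
\end{enumerate}
\end{prop}

The worst networks consist of an echo chamber in which misinformation survives only at the lower rate, followed by a chain of groups that leads to a large audience biased towards the truth. Starting from $\alpha=0.7$, any target below $0.91$ backfires on some network, and no target of $0.91$ or more does.

In the exact model, by contrast, \eqref{eq-loss} shows that every target below one can backfire. Entirely safe increases short of full verification are thus a product of the mean-field approximation, whereas inequality \eqref{eq-main} holds in both models.

\subsection{Homophily}

We go back to the model of Section \ref{model}. Say that there is no homophily if $x_i=x$ for all $i$, so that biases are unrelated to positions. With a credulous majority, the upper bound in \eqref{eq-main} is then reversed.

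\begin{prop}\label{prop-homophily}
Suppose that there is no homophily and that the source always transmits both messages. Let $\alpha>0$, $q=q(\alpha)>1/2$ and $r=q/(1-q)$. Then, on every network,
\[
\rho_0-\rho^c\ge r\rho_0-\rho_1\qquad\text{and}\qquad \frac{\alpha}{q}\,\rho_1\le\rho_0\le\frac{1-q}{2q-1}\,\rho_1 .
\]
\end{prop}

Truth and misinformation are then proportional, up to factors that do not depend on the network. Since $\rho_1$ falls with verification, the arbitrary swings of Proposition \ref{prop-anything} require biases to vary with position.

\subsection{More Contagious Misinformation}

False news may be shared more readily than true news \citep{VRA}. Suppose that an agent who believes $m$ transmits it with probability $\nu_m$, independently at each meeting, where $\nu_1\ge\nu_0>0$.

\begin{prop}\label{prop-viral}
Suppose that $q_i\le q<1$ for all $i$ and that $r:=\nu_1q/[\nu_0(1-q)]\le1$. Then, on every network, $\rho_0-\rho^c\le r\rho_0-(\nu_1/\nu_0)\rho_1$.
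\end{prop}

What matters is how likely an agent is to pass on the false message, relative to the true one. On the line of Section \ref{main}, the last agent's multiplier is again $1+r+\dots+r^{n-1}$, so the constant $r$ cannot be lowered.

\subsection{Targeted Verification}

The planner may be able to choose a different rate for each agent. Consider two policies with $\alpha_i\le\beta_i$ for all $i$. Let $q_i$ and $q_i'$ be the corresponding probabilities of being credulous.

\begin{prop}\label{prop-target}
Let $r\in[0,1]$. Suppose that either (a) $q_i'\le r(1-q_i)$ for all $i$, or (b) $q_i'\le rq_i$ and $q_i+q_i'\le1$ for all $i$. Then, on every network,
\[
\rho_0(\beta)\ \ge\ \rho^c(\beta)\ \ge\ (1-r)\,\big[\rho_0(\alpha)+\rho_1(\alpha)\big].
\]
\end{prop}

The right-hand side counts both messages. The guarantee therefore also applies to a platform that values engagement and maximizes $\rho_0+\Phi\rho_1$ with $\Phi\in[0,1]$.

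Our bounds also simplify the choice of whom to target. Suppose that every feasible policy has $q_i\le q<1/2$ for all $i$. By \eqref{eq-main}, $\rho^c\le\rho_0\le\rho^c(1-q)/(1-2q)$ under each of them. A planner who ignores misinformation and maximizes $\rho^c$ thus obtains at least a fraction $(1-2q)/(1-q)$ of the true optimum.

\section{Conclusions}\label{conclusions}

Network structure can magnify the truth created by misinformation without limit if and only if credulous agents make up at least half of the population. Below one half, the contribution of misinformation is at most the odds of being credulous. A verification policy can be catastrophic exactly when it leaves fewer non-credulous agents than there were credulous ones to begin with. A planner who can avoid this case may spend her whole budget, at a loss that she can bound without knowing the network.

Two questions remain open. We conjecture that the lower bound in \eqref{eq-loss} is the exact worst-case loss. We also do not know what can be guaranteed for the exact process with Poisson meetings when agents forget messages but keep their verification status.

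\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}

\section{Proofs}

\noindent\textbf{A percolation inequality.} A \emph{scheme} is a finite ordered list of meetings among some agents, a source that only speaks, and a sink that only listens. A \emph{path} is a chronologically increasing sequence of meetings $e_0,e_1,\dots,e_k$, with $k\ge0$, such that the source speaks at $e_0$, the listener at $e_{l-1}$ speaks at $e_l$, and the sink listens at $e_k$. The agents of the path are the speakers at $e_1,\dots,e_k$, in that order.

Let $O_i$ be the set of meetings at which agent $i$ speaks. Each agent has two random sets $F_i,T_i\subseteq O_i$, and the pairs $(F_i,T_i)$ are independent across agents. Put $F=\bigcup_iF_i$ and $T=\bigcup_iT_i$, and define the events
\begin{align*}
\cF&=\{\text{some path has } e_1,\dots,e_k\in F\},\\
\cT&=\{\text{some path has } e_1,\dots,e_k\in T\},\\
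\cM&=\{\text{some path has } e_1,\dots,e_j\in F \text{ and } e_{j+1},\dots,e_k\in T \text{ for some } 0\le j\le k\}.
\end{align*}
Clearly $\cF\cup\cT\subseteq\cM$.

\begin{lemma}\label{lem-main}
Let $r\in[0,1]$. Suppose that, for every agent $i$ and every $C\subseteq O_i$,
\begin{equation}\label{A-hyp}
\PP(F_i\cap C\ne\emptyset,\ T_i\cap C=\emptyset)\le r\,\PP(T_i\cap C\ne\emptyset,\ F_i\cap C=\emptyset).
\end{equation}
Then $(1-r)\PP(\cM)+r\PP(\cF)\le\PP(\cT)$.
\end{lemma}

\noindent\textbf{Proof.} As $\cT\subseteq\cM$, the claim is equivalent to
\begin{equation}\label{A-claim}
(1-r)\PP(\cM\setminus\cT)\le r\,[\PP(\cT)-\PP(\cF)].
\end{equation}
We use induction on the number of agents. If the source speaks to no agent, every path has $k=0$. The three events then coincide and both sides of \eqref{A-claim} vanish.

Otherwise, let $e^*$ be the earliest meeting at which the source speaks to an agent, and call that agent $v$. Let $O$ be the set of meetings in $O_v$ that come after $e^*$. For $R\subseteq O$, define a scheme $G_R$ by making the source the speaker at the meetings in $R$, and then deleting $v$ and all her remaining meetings. The other agents keep their sets $F_i,T_i$, less the deleted meetings, so \eqref{A-hyp} still holds. Let $\cF_R,\cT_R,\cM_R$ be the three events for $G_R$. For fixed $R$, they depend only on the agents other than $v$.

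Now let $S=F_v\cap O$ and $S'=T_v\cap O$. We claim that
\begin{equation}\label{A-reduce}
\cF=\cF_S,\qquad\cT=\cT_{S'},\qquad\cM\subseteq\cM_S\cup\cT_{S'} .
\end{equation}
A path that avoids $v$ is a path of every $G_R$. If a path visits $v$, let $e_l$ be its last meeting at which $v$ speaks. Since $e_l$ comes after $e_0$, and $e_0$ is no earlier than $e^*$, we have $e_l\in O$. Hence $e_l,\dots,e_k$ is a path of $G_R$ whenever $e_l\in R$. Conversely, a path of $G_R$ is either a path of the original scheme, or starts in $R$ and becomes one when $e^*$ is put in front of it. This proves the two equalities. For the inclusion, take a path that realizes $\cM$ with index $j$. If it avoids $v$, it realizes $\cM_S$. If it visits $v$ and $l\le j$, its tail realizes $\cM_S$. If $l>j$, its tail realizes $\cT_{S'}$.

By \eqref{A-reduce},
\begin{equation}\label{A-split}
\cM\setminus\cT\ \subseteq\ \cM_S\setminus\cT_{S'}\ \subseteq\ (\cM_S\setminus\cT_S)\cup(\cT_S\setminus\cT_{S'}).
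\end{equation}
For the first term, condition on $S$, apply the induction hypothesis to $G_S$, and average:
\begin{equation}\label{A-one}
(1-r)\PP(\cM_S\setminus\cT_S)\le r\,[\PP(\cT_S)-\PP(\cF_S)].
\end{equation}
For the second term, condition instead on all agents other than $v$. If $\cT_\emptyset$ occurs, then so do both $\cT_S$ and $\cT_{S'}$. If not, let $C=\{e\in O:\cT_{\{e\}}\text{ occurs}\}$. A path contains only one meeting of the source, so $\cT_R$ occurs if and only if $R\cap C\ne\emptyset$. Applying \eqref{A-hyp} to $v$ and averaging gives $\PP(\cT_S\setminus\cT_{S'})\le r\PP(\cT_{S'}\setminus\cT_S)$. Subtracting $r\PP(\cT_S\setminus\cT_{S'})$ from both sides,
\begin{equation}\label{A-two}
(1-r)\PP(\cT_S\setminus\cT_{S'})\le r\,[\PP(\cT_{S'})-\PP(\cT_S)].
\end{equation}
Adding \eqref{A-one} and \eqref{A-two}, and using \eqref{A-reduce} and \eqref{A-split}, yields \eqref{A-claim}. \hfill$\blacksquare$

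\bigskip
We mostly use a special case. Each agent carries the label $F$, the label $T$, both, or neither, independently across agents. We set $F_i=O_i$ if $i$ carries $F$ and $F_i=\emptyset$ otherwise, and likewise for $T_i$.

\begin{lemma}\label{lem-labels}
Let $r\in[0,1]$.
\begin{enumerate}[i.]
\item If $\PP(i\text{ carries only }F)\le r\,\PP(i\text{ carries only }T)$ for all $i$, then $(1-r)\PP(\cM)+r\PP(\cF)\le\PP(\cT)$.
\item If $\PP(i\text{ carries only }T)\le r\,\PP(i\text{ carries only }F)$ for all $i$, then $(1-r)\PP(\cM)+r\PP(\cT)\le\PP(\cF)$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} Part (i) is Lemma \ref{lem-main}. For part (ii), reverse the order of the meetings and exchange speakers with listeners, the source with the sink, and the two labels. Each path now visits its agents in the opposite order. Hence $\cM$ is unchanged while $\cF$ and $\cT$ are exchanged, and part (i) applies. \hfill$\blacksquare$

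\bigskip
\noindent\textbf{Beliefs and paths.} Fix an economy and an agent $j$. Form a scheme by adding a last meeting at which $j$ speaks to a sink. Call a path \emph{credulous} if all its agents are credulous, \emph{clean} if none is, and \emph{mixed} if all its credulous agents come before all its other agents. Credulous and clean paths count as mixed. We use two facts.
\begin{enumerate}[(P1)]
\item If $j$ believes either message, there is a mixed path. If she believes $1$, there is a credulous path.
\item If there is a clean path, $j$ believes $0$. In the clean economy, the converse also holds.
\end{enumerate}
To see (P1), go back to the meeting at which $j$ formed her belief, then to the meeting at which its speaker formed hers, and so on up to the source. An agent who believes $1$ must have heard $1$, so the beliefs along this path have the form $1,\dots,1,0,\dots,0$. Believers in $1$ are credulous and believers in $0$ are not. In the clean economy nobody believes $1$, which gives the converse in (P2). The first part of (P2) holds because the source always transmits $0$ and every non-credulous agent accepts it.

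In the next four proofs, $\rho_0$, $\rho_1$ and $\rho^c$ denote probabilities for the fixed agent $j$. Averaging over $j$ gives the statements in the text.

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop-bound}.} Give credulous agents the label $F$ and all others the label $T$. By (P1) and (P2),
\begin{equation}\label{A-dict}
\PP(\cM)\ge\rho_0+\rho_1,\qquad\PP(\cF)\ge\rho_1,\qquad\PP(\cT)=\rho^c\le\rho_0 .
\end{equation}
Since $q_i\le r(1-q_i)$, Lemma \ref{lem-labels}(i) gives $(1-r)(\rho_0+\rho_1)+r\rho_1\le\rho^c$. This rearranges to the upper bound in \eqref{eq-main}. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop-homophily}.} Use the same labels. Now $\PP(\cF)=\rho_1$, because the source always transmits $1$. Lemma \ref{lem-labels}(ii), with $1/r$ in place of $r$, and \eqref{A-dict} give $(1-1/r)(\rho_0+\rho_1)+\rho^c/r\le\rho_1$. That is,
\[
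(r-1)\rho_0+\rho^c\le\rho_1 .
\]
This is the first claim. It also gives the upper bound on $\rho_0$, since $r-1=(2q-1)/(1-q)$. Finally, the event $H$ that $j$ ever hears message $1$ does not depend on her own draws, because she cannot transmit $1$ before first hearing it. Hence $\rho_1=q\PP(H)$ and $\rho_0\ge\alpha\PP(H)$. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop-viral}.} If $i$ is credulous, let $T_i=\emptyset$ and let $F_i$ be the set of meetings at which she would succeed in transmitting $1$. Otherwise, let $F_i=\emptyset$ and let $T_i$ be the set of meetings at which she would succeed in transmitting $0$. The meeting with the sink is treated like any other. For $|C|=c$, condition \eqref{A-hyp} reads
\[
q_i\,[1-(1-\nu_1)^c]\le r(1-q_i)\,[1-(1-\nu_0)^c].
\]
It holds because $[1-(1-\nu)^c]/\nu$ is non-increasing in $\nu$. Tracing beliefs as in (P1) and (P2) gives $\PP(\cM)\ge\nu_0\rho_0+\nu_1\rho_1$, $\PP(\cF)\ge\nu_1\rho_1$ and $\PP(\cT)=\nu_0\rho^c$. By Lemma \ref{lem-main}, $(1-r)\nu_0\rho_0+\nu_1\rho_1\le\nu_0\rho^c$. \hfill$\blacksquare$

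\bigskip
\noindent\textbf{Proof of Proposition \ref{prop-target}.} The first inequality is (P2). For the second, let $u_i$ be independent and uniform on $[0,1]$, with $i$ credulous under $\alpha$ if and only if $u_i\le q_i$. In both cases below, these credulous agents carry $F$ and all others carry $T$, possibly along with the other label. Hence $\PP(\cM)\ge\rho_0(\alpha)+\rho_1(\alpha)$ by (P1).

\noindent\textbf{Case (a).} Give $i$ the label $F$ if $u_i\le q_i$, and the label $T$ if $u_i>q_i'$. She carries only $F$ with probability $q_i'$, and only $T$ with probability $1-q_i$. By Lemma \ref{lem-labels}(i), $(1-r)\PP(\cM)\le\PP(\cT)$. Each agent carries $T$ with probability $1-q_i'$, so $\PP(\cT)=\rho^c(\beta)$ by (P2).

\noindent\textbf{Case (b).} Give $i$ the label $F$ if $u_i\le1-q_i'$, and the label $T$ if $u_i>q_i$. As $q_i\le1-q_i'$, she carries only $T$ with probability $q_i'$, and only $F$ with probability $q_i$. By Lemma \ref{lem-labels}(ii), $(1-r)\PP(\cM)\le\PP(\cF)$. Each agent carries $F$ with probability $1-q_i'$, so $\PP(\cF)=\rho^c(\beta)$ by (P2). \hfill$\blacksquare$

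\bigskip
\noindent\textbf{Building examples.} The next lemma turns a scheme into an economy. Let $G$ be a scheme in which $x_i\ge x$ for all agents and the source does not speak to the sink. Let $P_G(\alpha)$ and $P^c_G(\alpha)$ be the probabilities that $G$ has a mixed path and a clean path.

\begin{lemma}\label{lem-build}
Let $\varepsilon>0$ and let $J\subset(0,1)$ be compact. For every sufficiently large population size, there is an economy in $\cE_x$ such that $\rho_0\le P_G+\varepsilon$ and $\rho^c\le P_G^c+\varepsilon$ on $[0,1]$, and $\rho_0\ge P_G-\varepsilon$ on $J$.
\end{lemma}

\noindent\textbf{Proof.} Let the source always transmit both messages. For each meeting of $G$ at which an agent speaks, introduce a team of $k$ new agents with $x_i=x$. Replace that meeting by a block in which its speaker addresses each team member, and then each team member addresses its listener. Finally, replace the sink by an audience of agents with $x_i=1$, each of whom hears all that the sink would hear.

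If an audience member believes $0$, then (P1) gives a mixed path, and removing the team members leaves a mixed path of $G$. In the clean economy, (P2) gives a clean path of $G$ in the same way.

Conversely, choose $k$ so large that, for all $\alpha\in J$, every team contains both a verifier and a credulous agent with probability at least $1-\varepsilon/2$. On this event, the team of a speaker who believes $1$ delivers both messages, and the team of a speaker who believes $0$ delivers $0$. By induction along a mixed path of $G$, each of its agents hears the message that she is able to believe, and the audience hears $0$. It remains to let the audience make up a share of at least $1-\varepsilon/2$ of the population. \hfill$\blacksquare$

\bigskip
We use two kinds of schemes. In both, all agents have $x_i=x$, and so are credulous with probability $q=q(\alpha)$.

\medskip
\noindent\emph{Trees.} Let $\Delta_0$ be a single meeting from the source to the sink. To form $\Delta_{n+1}$, take a new agent $v$ and two disjoint copies of $\Delta_n$, and list in this order:
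\begin{enumerate}[(1)]
\item the first copy, with $v$ in place of its sink;
\item a meeting from $v$ to the sink;
\item a meeting from the source to $v$;
\item the second copy, with $v$ in place of its source.
\end{enumerate}
By induction, $\Delta_n$ has a mixed path \emph{for every realization of the draws}. Indeed, if $v$ is not credulous, follow a mixed path of the first copy and then (2). If $v$ is credulous, follow (3) and then a mixed path of the second copy.

Every path of $\Delta_{n+1}$ visits $v$. Since (2) precedes (3), it must also cross at least one copy. So a clean path exists if and only if $v$ is not credulous and at least one copy has a clean path. Its probability $\theta_n$ satisfies $\theta_0=1$ and $\theta_{n+1}=(1-q)(2\theta_n-\theta_n^2)$. This sequence decreases to the largest fixed point in $[0,1]$:
\begin{equation}\label{A-tree}
\lim_{n\to\infty}\theta_n=1-\min\Big\{1,\frac q{1-q}\Big\}.
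\end{equation}

\noindent\emph{Gates.} For $\tau\in(0,1)$ and $\ell\ge1$, a $\tau$-gate consists of $m=\lceil\tau^{-\ell}\rceil$ disjoint lines of $\ell$ agents. Each line runs from the source to the sink, with its meetings in that order. This is the ``tribes'' construction of \citet{BL}. The probabilities of a credulous path and of a clean path are $1-(1-q^\ell)^m$ and $1-(1-(1-q)^\ell)^m$. The probability of a mixed path is at most $m(\ell+1)\max\{q,1-q\}^\ell$. Therefore, as $\ell\to\infty$:
\begin{enumerate}[(G1)]
\item the probability of a credulous path tends to $1$ if $q>\tau$, and to $0$ if $q<\tau$;
\item the probability of a clean path tends to $1$ if $1-q>\tau$, and to $0$ if $1-q<\tau$;
\item the probability of a mixed path tends to $0$ if $\max\{q,1-q\}<\tau$.
\end{enumerate}
Each limit is uniform on compact sets of $q$ that satisfy the stated inequality.

To put a gate \emph{in front of} a scheme $G$, run the lines of the gate first, omitting their meetings with the sink. Then run $G$, with each meeting of its source replaced by meetings from the last agents of all the lines to the same listener. A path of the new scheme visits the agents of one line, followed by the agents of a path of $G$, and every such combination is a path.

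\bigskip
\noindent\textbf{Proof of Proposition \ref{prop-sharp}.} We have $P_{\Delta_n}(\alpha)=1$ and $P^c_{\Delta_n}(\alpha)=\theta_n$. Take $n$ large, and apply \eqref{A-tree} and Lemma \ref{lem-build}. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop-policy}.} Note that $0\le q'<q<1$.

\noindent\textbf{Part (i).} Since $q+q'>1$, we can choose $\tau$ with $\max\{q',1-q'\}<\tau<q$. For a $\tau$-gate $G$, (G1) gives $P_G(\alpha)\to1$ and (G3) gives $P_G(\beta)\to0$. Apply Lemma \ref{lem-build} with $J=\{\alpha\}$.

\noindent\textbf{Part (ii).} In $\cE_x$ we have $q_i\le q$ and $q_i'=(q'/q)q_i\le q'$. Thus condition (a) of Proposition \ref{prop-target} holds with $r=q'/(1-q)\le1$, and condition (b) holds with $r=q'/q$. This proves the upper bound. Also $2q'<q+q'\le1$.

For the lower bound, choose $\tau\in(q',q)$ and let $G$ be a $\tau$-gate in front of $\Delta_n$. A credulous line followed by a mixed path of $\Delta_n$ is a mixed path of $G$. So $P_G(\alpha)\to1$ as $\ell\to\infty$, by (G1). On the other hand, any mixed path of $G$ contains either a credulous line of the gate or a clean path of $\Delta_n$. At rate $\beta$, the probability of the former tends to $0$ by (G1). The probability of the latter tends to $1-q'/(1-q')$ as $n\to\infty$, by \eqref{A-tree}. Lemma \ref{lem-build} completes the proof. \hfill$\blacksquare$

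\medskip
\noindent\emph{Remark.} For $x=0$, the upper bound remains valid if the source may transmit misinformation alone. Couple the policies so that verifiers under $\alpha$ also verify under $\beta$. Condition on all biases and on the verification draws of the agents biased towards $0$. Delete each meeting at which the source transmits only $1$ to an agent who is biased towards $0$ and does not verify under $\alpha$. This changes nothing under $\alpha$ and cannot raise $\rho_0(\beta)$. Add message $0$ to the other meetings at which the source transmits only $1$. Their listeners are verifiers or credulous, so this changes no belief under either policy. Proposition \ref{prop-target} now applies as above.

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop-anything}.} We use $q=q(\alpha)$ as the variable. It ranges over a compact interval $Q\subset(1/2,1)$.

For $1/2<a<b<1$, define the \emph{window} $(a,b)$ as follows. Let the source speak to one agent with $x_i=1$, who then acts as the source of a $(1-b)$-gate. Put an $a$-gate in front of this scheme. The middle agent is never credulous. So the window has a mixed path if and only if the first gate has a mixed path and the second has a clean path. By (G1)--(G3), the probability of this tends to $1$ for $q\in(a,b)$ and to $0$ for $q\in Q\setminus[a,b]$, uniformly on compact sets.

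Fix $n$. For $l=1,\dots,n$, the sets $U_l=\{h\ge l/n\}$ and $D_l=\{h\le(l-1)/n\}$ are disjoint compact subsets of $Q$. Cover $U_l$ by finitely many open intervals whose closures lie in $(1/2,1)\setminus D_l$. Let $G_l$ consist of the corresponding windows, with disjoint agents and a common source and sink. As $\ell\to\infty$, $P_{G_l}$ tends to $1$ uniformly on $U_l$ and to $0$ uniformly on $D_l$.

A point of $Q$ lies in $U_l$ for $\lfloor nh\rfloor$ values of $l$, and outside $D_l$ for $\lceil nh\rceil$ values. For large $\ell$, the average $\frac1n\sum_lP_{G_l}$ is therefore within $2/n$ of $h$ throughout $Q$. By Lemma \ref{lem-build}, there are $n$ economies of equal size whose prevalences are within $1/n$ of $P_{G_1},\dots,P_{G_n}$ on $J$. In their disjoint union, $|\rho_0-h|\le3/n$. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop-mf}.} Let $\beta\ge\alpha$, and write $u=1-\alpha$, $p_i=\alpha+x_iu=1-q_i$ and $p_i'=\beta+x_i(1-\beta)$. The right-hand side of \eqref{eq-mf} is continuous, increasing in $(t,f)$, and bounded by $(p_i,q_i)$. Its iterates from $(t_i,f_i)=(p_i,q_i)$ therefore decrease to the largest steady state at rate $\alpha$. In parallel, we iterate $v_i\mapsto p_i'\phi(z_i)$ from $v_i=p_i'$, where $z_i=\sum_jw_{ij}v_j$. These iterates decrease to the largest steady state with $f=0$ at rate $\beta$. In particular, $\rho^c(\beta)\le\rho_0(\beta)$.

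At a given step, let $\kappa_i+d_iy$ be the tangent line of $\phi(y)$ at $y=z_i$. By concavity it lies above $\phi$, and $\kappa_i,d_i\ge0$. The next iterates thus satisfy
\begin{equation}\label{A-tangent}
t_i^+\le\kappa_ip_i+d_i(p_ia_i+\alpha b_i),\qquad f_i^+\le q_i(\kappa_i+d_ib_i),\qquad v_i^+=p_i'(\kappa_i+d_iz_i).
\end{equation}

\noindent\textbf{Part (i).} Take $\beta=\alpha$. Since $q_i\le rp_i$ and $\alpha\le p_i$, we have $(1-r)\alpha+q_i\le(1-r)p_i+q_i\le p_i$. So $(1-r)t_i+f_i\le v_i$ holds initially. If it holds for all $i$ at some step, then $(1-r)a_i+b_i\le z_i$, and \eqref{A-tangent} gives
\[
(1-r)t_i^++f_i^+\le p_i\big(\kappa_i+d_i[(1-r)a_i+b_i]\big)\le v_i^+ .
\]
Passing to the limit and averaging over groups yields \eqref{eq-main}.

\noindent\textbf{Part (ii).} Define the vectors $y_0=(1,0,1)$ and $y_1=(\alpha,u,\beta)$, and the linear maps
\[
M_0(t,f,v)=(t+\alpha f,\,0,\,v),\qquad M_1(t,f,v)=(\alpha(t+f),\,uf,\,\beta v).
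\]
Let $\mathcal C$ be the convex cone generated by $y_0$, $y_1$ and their images under all finite products of $M_0$ and $M_1$. Call $(t,f,v)$ \emph{dominated} if $t\le\bar t$ and $f\le\bar f$ for some $(\bar t,\bar f,v)\in\mathcal C$. Dominated vectors are preserved by nonnegative linear combinations and by $M_0$ and $M_1$. The initial vector of group $i$ is $x_iy_0+(1-x_i)y_1$, and the three right-hand sides in \eqref{A-tangent} form the vector
\[
\kappa_i\,[x_iy_0+(1-x_i)y_1]+d_i\,[x_iM_0+(1-x_i)M_1](a_i,b_i,z_i).
\]
By induction, every iterate $(t_i,f_i,v_i)$ is dominated.

Suppose that $K=\sup_nc_n/\beta^n$ is finite, and let $s_n=c_n-\alpha u^n$ for $n\ge1$. Then $s_1=\alpha$ and $s_{n+1}=\alpha(s_n+u^n)$, so
\[
M_1^{n-1}y_1=(s_n,u^n,\beta^n),\qquad M_0M_1^{n-1}y_1=(c_n,0,\beta^n).
\]
These vectors and $y_0$ satisfy $t\le Kv$. Every other generator is obtained from one of them that has $f=0$. On vectors with $f=0$, the map $M_0$ is the identity, while $M_1$ keeps $f=0$ and multiplies $t/v$ by $\alpha/\beta\le1$. Hence $t\le Kv$ on $\mathcal C$, and so for all iterates. In the limit, $\rho_0(\alpha)\le K\rho^c(\beta)\le K\rho_0(\beta)$.

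We now show that any valid constant is at least $c_n/\beta^n$ for every $n$. For $n=0$, take one group with $x_1=1$ and $w_{11}>1$, where $\rho_0$ is positive and does not depend on verification. For $n\ge1$, take groups $0,\dots,n+1$ with $x_0=\dots=x_n=0$ and $x_{n+1}=1$. Choose $w_{00}$ with $(1-\beta)w_{00}\le1<uw_{00}$. Set $w_{10}=W$, $w_{i+1,i}=\eta$ for $1\le i\le n$, and all other rates to zero.

At rate $\beta$, misinformation is absent from group $0$, and hence from all groups. Using $t_1\le\beta$ and $\phi(z)\le z$, we get $t_{n+1}\le\eta^n\beta^n$. At rate $\alpha$, we have $f_0=u-1/w_{00}>0$, so $(t_1,f_1)\to(\alpha,u)$ as $W\to\infty$. Since $\phi'(0)=1$, letting $\eta\to0$ and then $W\to\infty$ makes $\eta^{-n}t_{n+1}$ converge to the first coordinate of $M_0M_1^{n-1}y_1$, which is $c_n$. Letting the population share of group $n+1$ tend to one proves the claim.

\noindent\textbf{Part (iii).} By part (ii), the increase never lowers $\rho_0$ if and only if $c_n\le\beta^n$ for all $n$. The recursion for $s_n$ gives
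\[
c_1=1-u^2,\qquad c_{n+1}=\alpha c_n+2\alpha u^{n+1}\quad(n\ge1).
\]
If $u\ge1/\sqrt2$, then $c_1\le u$ and $\alpha(1+2u)\le u$, so $c_n\le u^n$ by induction. As $c_n\ge\alpha u^n$, it follows that $g(\alpha)=u$. If $u\le\sqrt2-1$, then $2u\le c_1$, and so $2u^n\le c_1^n$ for all $n\ge1$. Thus $c_n\le c_1^n$ implies $c_{n+1}\le\alpha(1+u)c_1^n=c_1^{n+1}$, and $g(\alpha)=c_1=1-u^2$. \hfill$\blacksquare$

\end{document}
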